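\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proofof}[1]{\bigskip\noindent{\large #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \textit{#2}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{The Cost of a Market for Narratives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
News outlets that seek engagement have a reason to supply hopeful but false causal narratives. Yet narratives are fitted to data that their audiences help to generate, and this limits the harm they can do. I find the exact limit. The model is that of Eliaz and Spiegler (2024), extended to any number of causes and any population of consumers who agree on what counts as success. The largest possible welfare loss is an explicit constant that depends only on how the available narratives are ordered by inclusion. It is the same under monopoly and competition, and biased information does not raise it. It is below $1/e$ when narratives are nested, and tends to the entire value of success as incomparable narratives multiply. Outside steady states, nesting offers no protection. With $k$ false narratives that each name some cause, the worst long-run loss is $\max_{z}k\ln (1+z)/(1+kz)$. Competitive economies with fixed fundamentals come arbitrarily close to this loss, through perpetual fads, from every initial condition. The steady-state result rests on a sharp prophet inequality for martingales with a partially ordered index set.
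\end{abstract}

\newpage

\section{Introduction}

The usual test of a news market is whether it gets the facts right. But an outlet whose facts are all correct can still mislead its audience, because it also tells the audience which facts matter. Richard Feynman's parable of islanders who build runways in order to attract cargo planes describes the result:

\begin{quote}
\textit{``They're doing everything right. The form is perfect. It looks exactly the way it looked before. But it doesn't work. No airplanes land.''} (Feynman (1974))
\end{quote}

The islanders have data on their side, since planes did land where there were runways. Their error is to name some causes of success and leave out the rest. The same error appears in coverage that credits the wealth of entrepreneurs to their habits, or the growth of a country to one of its policies.

Eliaz and Spiegler (2024, henceforth ES) model news media as suppliers of such narratives. A narrative is a subset of the causes of an outcome. Consumers quantify it using data generated by the whole population, and they favor the outlet that gives them the highest anticipatory utility. ES show that a monopolist can gain by pairing a false narrative with a biased signal. In an example with heterogeneous consumers, they show that false narratives also survive competition. The reason is a \textit{data externality}: the successes of some consumers lend credibility to the stories that others believe.

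Their analysis leaves open a question on which any assessment of such a market turns: \textit{how much harm can it do?} The answer is not obvious, because the market contains a corrective force. People who act on a false narrative tend to fail, their failures enter the data, and the narrative's promise declines. The traditional defense of a marketplace of ideas is that forces of this kind keep error in check. This paper determines exactly how much protection the force guarantees.\bigskip

\noindent \textit{Overview of model and results}

\noindent Section 2 extends the model of ES. There are any number of causes and an arbitrary family $\cN$ of feasible narratives, which includes the true one. Consumers may differ in their actions, technologies, costs and stakes, and the media may use any signals. The substantive assumption is that everyone prefers higher values of the same outcome. Welfare is measured in units of the largest stake that a consumer has in this outcome.

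The first main result (Theorem \ref{thm steady}) is that the largest material loss in a steady state, relative to rational expectations, is
\begin{equation}
\kappa (\cN)=\max_{\nu \in \Delta (\cN)}\ \sum_{N\neq N^{\ast }}\nu (N)\cdot \frac{\nu (N^{\ast })}{\sum_{M\supseteq N}\nu (M)}  \label{kappa}
\end{equation}
where $N^{\ast }$ is the true narrative. This is the exact worst case both for a monopolistic platform that designs a menu of outlets and for a competitive market. The formula describes a cargo cult. Success requires every input, and the followers of each narrative supply only the inputs it names. The theorem says that no economy is worse than this one, however rich its heterogeneity and however sophisticated its media.

The formula separates two kinds of diversity. When narratives differ only in their level of detail, so that they are nested, the loss is below $1/e$ however many there are. In general, $1-\kappa (\cN)$ is of order $1/\sqrt{w}$, where $w$ is the largest number of mutually incomparable narratives. When $w$ is large, the corrective force can fail almost entirely, even if every signal is truthful and every narrative fits the data almost perfectly.

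The second main result (Theorem \ref{thm fads}) drops the steady-state assumption. Each cohort of consumers fits narratives to the record left by all earlier cohorts. If there are $k$ false narratives, each naming at least one cause, the worst long-run loss is
\begin{equation}
\bar{\kappa}_{k}=\max_{z>0}\frac{k\ln (1+z)}{1+kz}  \label{kappabar}
\end{equation}
This constant depends only on the \textit{number} of narratives, and it tends to one. Approaching it requires neither a manipulative monopolist nor changing fundamentals. For instance, with $100$ nested narratives there is a competitive economy in which every steady state loses less than $0.37$, while the market, wherever it starts, eventually loses more than $0.87$ in every period. Each failed narrative is succeeded by a more elaborate one that explains the failure away.

Section 5 presents three variations. I give a sharp bound on the loss that can be computed from observed data. I show that if each narrative is fitted only to its own audience, the loss is at most $\frac{1}{4}$, and it is zero when stakes are uniform. Finally, I allow arbitrary preferences over a finite outcome set $Y$. The worst loss then falls short of one by an amount of order $1/(w|Y|)$.

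\section{A Model}

There are $d$ potential causes of an outcome $y\in [0,1]$. A \textit{profile} of causes is an element $x$ of a finite set $X=X_{1}\times \dots \times X_{d}$. The distribution of $y$ depends only on $x$, and its mean is $f(x)$. I refer to $f(x)$ as the rate of success and to $1-f(x)$ as the rate of failure.

There is a unit mass of consumers, whose types $\theta $ have an arbitrary distribution. A consumer receives a signal about a state $t$ and then takes an action $a$. States and actions take finitely many values. The consumer's type specifies his feasible actions, the distribution of his profile $x$ given $(t,a)$, and his utility
\begin{equation}
u_{\theta }=v_{\theta }(t,a,x)\cdot y-c_{\theta }(t,a)  \label{utility}
\end{equation}
The \textit{stake} $v_{\theta }$ takes values in $[0,1]$, and the cost $c_{\theta }$ is uniformly bounded. These primitives constitute an \textit{economy}.

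A \textit{narrative} is a set $N\subseteq \{1,\dots ,d\}$ of causes. The true narrative is $N^{\ast }=\{1,\dots ,d\}$. Fix a family $\cN$ of feasible narratives that contains $N^{\ast }$. Its other members are called \textit{false}. They form the set $\cF$, and their number is $k\geq 1$. The \textit{width} $w$ is the largest number of false narratives none of which contains another. Following ES, I call $N=\emptyset $ the \textit{denial} narrative.

An $N$-\textit{cell} consists of all the profiles that share a given value of $x_{N}=(x_{i})_{i\in N}$. Let $\mu $ be the distribution of profiles in the population. A consumer who holds the narrative $N$ expects the profile $x$ to succeed at the average rate in its $N$-cell:
\begin{equation}
f_{N}(x)=E_{\mu }[\,f\mid x_{N}\,]  \label{belief}
\end{equation}
The true narrative always induces $f_{N^{\ast }}=f$. A false narrative may assign any number in $[0,1]$ to a cell that has zero probability.\footnote{This convention admits every belief that the trembles in ES can generate. None of the constructions below relies on the freedom it allows. With finitely many types, a competitive equilibrium (Definition 2) exists by Kakutani's theorem, applied to choice frequencies and beliefs.}

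An \textit{outlet} is a pair $(I,N)$, where $I$ is a Blackwell experiment about the state and $N\in \cN$. A consumer selects an outlet from a \textit{menu}, together with a rule that maps signals to actions. His \textit{anticipatory utility} is the ex-ante expectation of $v_{\theta }f_{N}(x)-c_{\theta }$. His \textit{material utility} is the ex-ante expectation of $v_{\theta }f(x)-c_{\theta }$.

\begin{definition}[Steady state]
A steady state of a menu is an assignment of outlets and action rules to consumers, such that each consumer maximizes his anticipatory utility when beliefs are given by (\ref{belief}) and $\mu $ is the distribution that the assignment generates.
\end{definition}

\begin{definition}[Market structures]
A competitive equilibrium is a steady state of the menu that contains all outlets. A monopoly optimum is a menu and a steady state of that menu that maximize aggregate anticipatory utility.
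\end{definition}

Let $U$ and $W$ denote aggregate anticipatory and material utility. The \textit{truthful outlet} couples $N^{\ast }$ with full information. Let $W^{\ast }$ be aggregate utility when everyone uses it optimally. This is the rational-expectations benchmark. Define the \textit{gain in hope} and the \textit{material loss} by
\[
G=U-W^{\ast }\qquad \qquad L=W^{\ast }-W
\]
Their sum is the population's average illusion:
\begin{equation}
G+L=E\left[ v_{\theta }\cdot (f_{N}(x)-f(x))\right]  \label{illusion}
\end{equation}
where $N$ is the narrative that the consumer holds.

\begin{remark}
\label{remark}We always have $L\geq 0$. We have $G\geq 0$ whenever the menu contains the truthful outlet, because every consumer can choose it. We also have $G\geq 0$ in a monopoly optimum, because the monopolist can offer the truthful outlet alone.
\end{remark}

\noindent \textit{Comment on the relation to ES}

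\noindent In ES, $d=2$, the profile is $x=(t,a)$, and all four narratives are feasible. Their analysis of menus and competition concerns the specification $f(t,a)=\frac{1}{2}a(2-t)$ and $u_{\theta }=ty-\theta a$, which is a case of (\ref{utility}). Their representative-consumer model allows other utility functions, which Section 5.3 covers. Consumers who are immune to false narratives can be added without affecting any upper bound in this paper, since they are simply holders of $N^{\ast }$.

\section{Analysis}

I begin with an example, and then show that economies of its kind are the worst possible.

\subsection{An Example: ``The Cargo Cult''}

Identical consumers undertake a project that consists of $d$ tasks. The cause $x_{i}\in \{0,1\}$ indicates whether the consumer performs task $i$. The project succeeds if and only if all tasks are performed, as in Kremer (1993). Success is worth $1$ and each task costs $c/d$, where $c\in (0,1)$. There is a single state, and every set of tasks is a feasible narrative.

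Under rational expectations, everyone performs every task and earns $W^{\ast }=1-c$. This is not a competitive equilibrium. If it were, a narrative that omits a task would promise certain success at a lower cost.

The followers of a narrative $N$ perform the tasks it names and no others. Let $\nu (N)$ be their share, and denote
\[
\nu \up(N)=\sum_{M\supseteq N}\nu (M)
\]
When they look at the consumers who performed the tasks in $N$, they see the success rate $\nu (N^{\ast })/\nu \up(N)$. Their own failures lower this rate, and so do the failures of those who follow more detailed false narratives. Consumers adopt $N$ until it promises no more than the truth:
\[
\frac{\nu (N^{\ast })}{\nu \up(N)}-\frac{c|N|}{d}=1-c
\]

\begin{claim}
\label{claim}Let $\gamma =d(1-c)/c$. A competitive equilibrium exists. In every such equilibrium, the success rate is $1-c$, the gain in hope is zero, and $L=c\gamma /(1+\gamma )$.
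\end{claim}

All proofs are in the Appendix. When $d=20$ and $c=\frac{4}{5}$, the average consumer performs five sixths of the tasks, but only one in five succeeds. The loss is $\frac{2}{3}$, and consumers would be better off if the project did not exist. They do not even enjoy greater optimism, because competition dissipates it.

The loss arises because several narratives share the same data. If everyone held a single narrative, its errors would average out and (\ref{illusion}) would vanish. This is why a monopolist with a single outlet cannot improve on the truth under these preferences (ES, Proposition 9). In a market, each narrative attracts the people whose prospects it overstates.

\subsection{A Characterization Result}

In the example, the average illusion is the objective in (\ref{kappa}), evaluated at the equilibrium shares. (A term with a zero denominator is read as zero, which makes the objective continuous.) A general economy offers many more possibilities. Success can take many forms, consumers can sort by type, and the media can use signals to arrange the correlations that narratives exploit. None of this enlarges the illusion beyond $\kappa (\cN)$.

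\begin{theorem}
\label{thm steady}Fix any family of narratives $\cN$.\smallskip \newline
$(i)$ In every economy, every steady state of every menu satisfies $G+L\leq \kappa (\cN)$. In particular, $L\leq \kappa (\cN)$ in every competitive equilibrium and every monopoly optimum.\smallskip \newline
$(ii)$ There is an economy with a single state and identical consumers with utility $y-c(a)$, in which a competitive equilibrium exists and every competitive equilibrium has $L=\kappa (\cN)$.\smallskip \newline
$(iii)$ For every $\varepsilon >0$, there is an economy with a single state and utilities $y-c_{\theta }(a)$, in which a monopoly optimum exists and every monopoly optimum has $L>\kappa (\cN)-\varepsilon $.
\end{theorem}

The idea behind part $(i)$ is to treat each success as a role model. Take the followers of $N$ who fail, and divide them evenly among the successes in their $N$-cell. Do this for every false narrative. Each success is now surrounded by a small cargo cult of its own, whose illusion per member is at most $\kappa (\cN)$. Actual beliefs pool the data of many such cults, and different narratives pool them in different ways. A convexity argument shows that the pooling cannot raise the total.

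The next result evaluates the constant.

\begin{proposition}
\label{prop values}$(i)$ If the false narratives are nested, then $\kappa (\cN)=\left( \frac{k}{k+1}\right) ^{k+1}<\frac{1}{e}$.\smallskip \newline
$(ii)$ If no false narrative contains another, then $\kappa (\cN)=k/(1+\sqrt{k})^{2}$.\smallskip \newline
$(iii)$ If $d=2$ and all four narratives are feasible, then $\kappa (\cN)=(6\sqrt{3}-9)/4\approx 0.348$.\smallskip \newline
$(iv)$ For every family of width $w$,
\[
\left( 1+\frac{1}{\sqrt{w}}\right) ^{-2}\leq \kappa (\cN)\leq \bar{\kappa}_{w}\leq \left( 1+\frac{1}{\sqrt{w}}\right) ^{-1/2}
\]
\end{proposition}

Part $(iii)$ bounds the loss in the setting of ES, for every type distribution, technology and menu of signals, under any preferences of the form (\ref{utility}).\footnote{The economy that attains $0.348$ lets consumers choose both causes. If one cause must be an exogenous state with a common prior, I do not claim that the bound is tight. The worst case is then at least $\frac{1}{4}$, by Claim \ref{claim} with $d=1$ and $c=\frac{1}{2}$.} Part $(iv)$ shows that this moderate figure is due to the small number of causes. With ten causes and all narratives feasible, there are $252$ incomparable narratives and $\kappa (\cN)>0.88$.

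The results also show that three natural remedies cannot guarantee a small loss. The first is competition, which has the same worst case as monopoly. The second is fact-checking. The worst economies have a single state, so there is no news to misreport, and every statistic that an outlet cites is correct.

The third remedy is to insist that narratives fit the data well. In the worst economy for case $(ii)$, each false narrative explains a fraction $1-1/\sqrt{k}$ of the variance of the outcome. As $k$ grows, the fit becomes perfect while the loss tends to one. Each narrative correctly predicts the failure of everyone except its own followers.

\section{Outside the Steady State}

Steady states are usually interpreted as the long-run result of a learning process. I now examine the process itself.

In each period $\tau =1,2,\dots $, a new unit mass of consumers makes choices and generates a distribution $\mu ^{\tau }$ over profiles. The \textit{record} at the start of period $\tau $ is
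\[
R_{\tau }=R_{1}+\mu ^{1}+\dots +\mu ^{\tau -1}
\]
where the initial record $R_{1}$ is an arbitrary finite measure on $X$. Beliefs are given by (\ref{belief}), with cell averages computed from $R_{\tau }$. Thus, nothing is forgotten and there is no sampling error. Let $G_{\tau }$ and $L_{\tau }$ be the gain in hope and the material loss of cohort $\tau $.

\subsection{An Example: ``Epicycles''}

Suppose that the false narratives are $\{1\},\{1,2\},\dots ,\{1,\dots ,k\}$. A new industry has produced a mass $S$ of successes and no failures. The first narrative attributes them to cause $1$. Its followers copy this cause and fail. After a mass $b$ of them have failed, the narrative promises $S/(S+b)$. If entry continues until $b=zS$, the accumulated illusion is
\[
\int_{0}^{zS}\frac{S}{S+b}\,db=S\ln (1+z)
\]

Now the second narrative points out that all these people neglected cause $2$. Among those who got both causes right, the record is still spotless. The second narrative can therefore generate the same illusion again, and so can each of the others in turn. The total is $kS\ln (1+z)$, spread over $S(1+kz)$ people, which gives the ratio in (\ref{kappabar}).

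This cannot happen in a steady state, where the failures of an elaborate narrative count against the simpler ones. Here, those failures arrive after the simpler narratives have done their harm.

\subsection{A Characterization Result}

The example assumes that people arrive in a convenient order. In a competitive market, all narratives and all types of consumers are present in every period, and nobody coordinates them. Since full information is always optimal for a consumer who takes the record as given, I use the following definition.

\begin{definition}[Competitive path]
A competitive path of an economy is a sequence of cohorts, each with the same type distribution. In every period, each type observes the state and uses one narrative and one pure action rule, chosen ex ante to maximize anticipatory utility given the record. Ties are broken arbitrarily.
\end{definition}

\begin{theorem}
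\label{thm fads}Fix any family $\cN$ with $k$ false narratives.\smallskip \newline
$(i)$ For every sequence of menus and choices, and every horizon $T$,
\[
\frac{1}{T}\sum_{\tau =1}^{T}(G_{\tau }+L_{\tau })\leq \bar{\kappa}_{k}+\frac{R_{1}(X)+k|X|}{T}
\]
In particular, the long-run average loss on a competitive path is at most $\bar{\kappa}_{k}$.\smallskip \newline
$(ii)$ Suppose that $k_{0}\geq 1$ of the false narratives are non-empty. For every $\varepsilon >0$, there is an economy with a single state and finitely many types in which every competitive path, from every initial record, satisfies $L_{\tau }>\bar{\kappa}_{k_{0}}-\varepsilon $ for all sufficiently large $\tau $.
\end{theorem}

When the denial narrative is infeasible, $k_{0}=k$ and the two bounds coincide. When it is feasible, the theorem only places the worst case between $\bar{\kappa}_{k-1}$ and $\bar{\kappa}_{k}$. Part $(i)$ also covers a forward-looking platform that builds up a record in order to exploit it later, and a population whose composition changes over time. The following table compares the constants.
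\[
\begin{array}{lcccc}
 & k=1 & k=2 & k=10 & k=100 \\ \hline
\text{Steady state, nested narratives} & 0.250 & 0.296 & 0.350 & 0.366 \\
\text{Steady state, incomparable narratives} & 0.250 & 0.343 & 0.577 & 0.826 \\
\text{Competitive paths (no denial), any order} & 0.368 & 0.464 & 0.676 & 0.874
\end{array}
\]

The economy in part $(ii)$ has many industries. A group of leaders moves from one to the next, leaving a stock of successes in each. The leaders keep moving because their own choices shift the statistics by which they compare industries. The order of arrival among their imitators comes from differences in mobility. Followers of simple narratives have access to many industries, so they rush into a new one and soon leave. Followers of elaborate narratives have access to few industries, so they trickle in and stay for a long time. Thus, the failures of the slow groups accumulate only after the fast groups have gone. In every period, the different stages of the example are under way in different industries.

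The construction is designed to be extreme. It shows that a welfare guarantee derived from steady states, such as the $1/e$ bound for nested narratives, need not hold even approximately for the process that these steady states are meant to describe.

\section{Variations}

This section returns to steady states.

\subsection{Bounding the Loss from Data}

Suppose an analyst knows $\cN$ and observes the data $(\mu ,f)$, but knows nothing about preferences, signals or audiences. She can compute
\[
\Gamma (\mu ,f)=E_{\mu }\Big[\max_{N\in \cN}f_{N}(x)-f(x)\Big]
\]
This statistic summarizes all that she can infer about the two welfare measures.

\begin{proposition}
\label{prop data}A pair $(G,L)$ arises in a competitive equilibrium of some economy with data $(\mu ,f)$ if and only if $G\geq 0$, $L\geq 0$ and $G+L\leq \Gamma (\mu ,f)$. The same holds for monopoly optima.
\end{proposition}

By Theorem \ref{thm steady}, the largest value of $\Gamma $ is $\kappa (\cN)$. Hence, $\kappa (\cN)$ is also the largest gain that a platform can obtain from the menu-design problem of ES, across all economies in the present model.

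The beliefs $(f_{N})_{N\in \cN}$ form a martingale with a partially ordered index set, so the bound has a purely probabilistic statement. Let $P$ be a finite partially ordered set with a greatest element $\ast $, and define $\kappa (P)$ by (\ref{kappa}) with the order of $P$ in place of inclusion.

\begin{corollary}
\label{cor}Let $(\mathcal{G}_{i})_{i\in P}$ be $\sigma $-fields such that $\mathcal{G}_{i}\subseteq \mathcal{G}_{j}$ whenever $i\leq j$. Let $V_{\ast }$ be $\mathcal{G}_{\ast }$-measurable with values in $[0,1]$, and let $V_{i}=E[V_{\ast }\mid \mathcal{G}_{i}]$. Then,
\[
E\max_{i\in P}V_{i}-EV_{\ast }\leq \kappa (P)
\]
For every $P$, the bound is attained.
\end{corollary}

\subsection{Echo Chambers}

Suppose that each narrative is fitted only to the profiles and outcomes of the consumers who hold it. This removes the data externality between audiences.

\begin{proposition}
\label{prop echo}If each narrative is fitted to its own audience, every steady state satisfies $G+L\leq \frac{1}{4}$, regardless of $\cN$. If in addition the stake is a constant that is common to all consumers, then $L=0$ in every competitive equilibrium and every monopoly optimum.
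\end{proposition}

In particular, the losses in Claim \ref{claim} and in parts $(ii)$ and $(iii)$ of Theorem \ref{thm steady} disappear. Segregated audiences are often blamed for false beliefs. In this model, segregating the \textit{data} protects consumers, because a narrative can no longer take credit for the successes of people who did not follow it.

\subsection{Other Utility Specifications}

Now let the outcome belong to a finite set $Y$ with $|Y|\geq 2$, and let a narrative induce the distribution of $y$ conditional on $x_{N}$. Allow any bounded utility $u_{\theta }(t,a,x,y)$, normalized so that a change in $y$ alone changes utility by at most one. Consumers may thus disagree about which outcomes are good.

\begin{proposition}
\label{prop general}Let $J=w(|Y|-1)$. Every steady state satisfies
\[
G+L\leq J\ln \left( 1+\frac{1}{J}\right) \leq 1-\frac{1}{4J}
\]
For every $\cN$ and $Y$, some economy has a competitive equilibrium, which is also a monopoly optimum, with $L\geq 1-2/J$.
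\end{proposition}

For this class I obtain the order of magnitude of the gap to one, but not the exact constant. The width of $\cN$ remains the relevant feature. However, the protection that data provide now erodes at the rate $1/w$ rather than $1/\sqrt{w}$, and it vanishes as the outcome set grows. Thus, a bound that is independent of the outcome set requires some restriction on preferences, such as (\ref{utility}).

\section{Discussion of Related Literature}

Whether competition makes news more truthful is a central question in the economics of media (Mullainathan and Shleifer (2005), Gentzkow and Shapiro (2008)). The model I use to address it is due to ES, including the data externality and the two market structures. It builds on the hedonic selection of narratives in Eliaz and Spiegler (2020), and on the equilibrium concepts of Jehiel (2005), Spiegler (2016) and Esponda and Pouzo (2016). The general point that choice turns unbiased errors into overoptimism appears in Van den Steen (2004).

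The closest precedent for the cargo-cult economy is Eliaz, Galperti and Spiegler (2022). In their model of political mobilization, false narratives free-ride on the periods in which an effective policy is implemented, and equilibrium frequencies equalize the narratives' appeal. The construction behind Theorem \ref{thm steady}$(ii)$ follows this logic. What is new is that this structure is extremal among all economies and all menus.

Several papers bound the errors that misspecified causal models produce. Spiegler (2020) identifies the models whose forecasts are correct on average, and Eliaz, Spiegler and Weiss (2021) find the largest false correlation that a single recursive model can generate in a Gaussian setting. These papers allow general causal graphs, whereas I follow ES in restricting narratives to sets of direct causes. Spiegler (2023) bounds the equilibrium loss of decision makers who are exogenously assigned sets of control variables, and discovers that it matters whether these sets are ordered. The contrast between nested and incomparable narratives echoes his. The present model differs in that consumers choose their narratives and the media choose their information, and it yields the exact constant for every partial order.

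Two cases of Corollary \ref{cor} are classical. Hill and Kertz (1983) prove the sharp bound $E\max_{i}V_{i}\leq q+kq(1-q^{1/k})$ for a $[0,1]$-valued martingale with $k+1$ terms and mean $q$. Dubins and Pitman (1980) find the sharp bound when no inclusions are imposed on the $\sigma $-fields. Maximizing the excess over the mean in their results gives the constants in parts $(i)$ and $(ii)$ of Proposition \ref{prop values}. Cichomski and Os\k{e}kowski (2022) obtain maximal inequalities for unions of filtrations, which are sharp when the filtrations are arbitrarily long. The upper bound in part $(iv)$ is of this kind. To my knowledge, the exact constant for an arbitrary finite order with a greatest element is new.

Finally, learning under misspecified models can cycle (Nyarko (1991), Jehiel and Satpathy (2024)), although Eliaz, Galperti and Spiegler (2022) prove convergence in their model. The leaders' rotation in Theorem \ref{thm fads} adapts Shapley's (1964) cycles of fictitious play. The theorem's contribution is to determine how much non-convergence can cost.

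\bigskip

\noindent {\LARGE Appendix: Proofs}

\proofof{Two lemmas}
For $b\in \mathbb{R}_{+}^{\cF}$, denote
\[
|b|=\sum_{N\in \cF}b_{N}\qquad \qquad \psi (b)=\sum_{N\in \cF}\frac{b_{N}}{1+\sum_{M\in \cF,\,M\supseteq N}b_{M}}
\]
The objective in (\ref{kappa}) vanishes when $\nu (N^{\ast })=0$. Otherwise, substitute $b_{N}=\nu (N)/\nu (N^{\ast })$. This gives
\begin{equation}
\kappa (\cN)=\max_{b}\frac{\psi (b)}{1+|b|}  \label{kappa psi}
\end{equation}

\begin{lemma}
\label{lem main}Let $\mu =\sum_{N\in \cN}\mu _{N}$ be a probability distribution on $X$, where each $\mu _{N}$ is non-negative. Let $q=E_{\mu }f$ and
\[
D=\sum_{N\in \cF}\sum_{x}\mu _{N}(x)\,(1-f(x))\,f_{N}(x)
\]
Suppose that $\psi (b)\leq \Psi (|b|)$ for all $b$, where $\Psi $ is concave and non-decreasing. Then, $D\leq q\,\Psi \big(\frac{1-q}{q}\big)$ if $q>0$, and $D=0$ if $q=0$.
\end{lemma}

\noindent \textit{Proof}. The case $q=0$ is immediate. Define the measure of successes $S=f\mu $, and the measure $F_{N}=(1-f)\mu _{N}$ of failures by followers of $N$. Note that $S+\sum_{N\in \cF}F_{N}\leq \mu $. For every $x$ with $S(x)>0$ and every $N\in \cF$, let $C$ be the $N$-cell of $x$ and define
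\[
b_{N}(x)=\frac{F_{N}(C)}{S(C)}\qquad \qquad r_{N}(x)=1+\sum_{M\in \cF,\,M\supseteq N}b_{M}(x)
\]
In the rest of the proof, sums over $x$ are restricted to the support of $S$. If $B$ is a union of $M$-cells, then summing cell by cell gives
\begin{equation}
\sum_{x\in B}S(x)b_{M}(x)\leq F_{M}(B)  \label{allocation}
\end{equation}

Fix $N\in \cF$ and an $N$-cell $C$ with $S(C)>0$. (Other cells contribute nothing to $D$.) For every $M\supseteq N$, the set $C$ is a union of $M$-cells. Hence, (\ref{allocation}) implies $\sum_{x\in C}S(x)r_{N}(x)\leq \mu (C)$. By the Cauchy--Schwarz inequality,
\[
S(C)^{2}\leq \Big(\sum_{x\in C}S(x)r_{N}(x)\Big)\Big(\sum_{x\in C}\frac{S(x)}{r_{N}(x)}\Big)\leq \mu (C)\sum_{x\in C}\frac{S(x)}{r_{N}(x)}
\]
Therefore, the contribution of $N$ and $C$ to $D$ is
\[
F_{N}(C)\cdot \frac{S(C)}{\mu (C)}=\frac{F_{N}(C)}{S(C)}\cdot \frac{S(C)^{2}}{\mu (C)}\leq \sum_{x\in C}S(x)\frac{b_{N}(x)}{r_{N}(x)}
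\]
Summing over cells and narratives,
\[
D\leq \sum_{x}S(x)\psi (b(x))\leq \sum_{x}S(x)\Psi (|b(x)|)
\]
We have $\sum_{x}S(x)=q$. By (\ref{allocation}) with $B=X$, we also have $\sum_{x}S(x)|b(x)|\leq 1-q$. Jensen's inequality completes the proof. $\square $\bigskip

Now fix $\nu \in \Delta (\cN)$ with $\nu (N^{\ast })>0$. The \textit{cargo-cult economy} of $\nu $ has a single state, $X=\{0,1\}^{d}$ and $f(x)=\prod_{i}x_{i}$. The actions are the sets $M$ in the support of $\nu $. Action $M$ produces the indicator profile $\one_{M}$. All consumers have the utility $y-c(M)$, where
\[
c(M)=\frac{\nu (N^{\ast })}{\nu \up(M)}>0
\]
Since $c(N^{\ast })=1$, the benchmark is $W^{\ast }=0$. I identify $\mu $ with the distribution of actions.

\begin{lemma}
\label{lem cult}The cargo-cult economy of $\nu $ has a competitive equilibrium. In every competitive equilibrium, $\mu =\nu $, $G=0$ and $L=\sum_{M\neq N^{\ast }}\nu (M)c(M)$.
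\end{lemma}

\noindent \textit{Proof}. Suppose $\mu (M)>0$. If $N\subseteq M$, then $f_{N}(\one_{M})=\mu (N^{\ast })/\mu \up(N)$. Otherwise, the $N$-cell of $\one_{M}$ contains no success, and $f_{N}(\one_{M})=0$. Hence,
\begin{equation}
\max_{N\in \cN}f_{N}(\one_{M})=f_{M}(\one_{M})=\frac{\mu (N^{\ast })}{\mu \up(M)}  \label{best}
\end{equation}
The second equality also holds when $\mu (M)=0$, provided $\mu (N^{\ast })>0$. When $\mu =\nu $, every action yields zero anticipatory utility under its best narrative. This gives an equilibrium.

Conversely, consider any equilibrium. Anticipatory utility is at least $W^{\ast }=0$. If $\mu (N^{\ast })=0$, then (\ref{best}) implies that every action in use yields a negative value. Hence, the action $N^{\ast }$ is in use. It yields at most zero, so equilibrium anticipatory utility is exactly zero. Denote $\tilde{\mu}=\mu /\mu (N^{\ast })$ and $\tilde{\nu}=\nu /\nu (N^{\ast })$. By (\ref{best}), every action $M$ satisfies $\tilde{\mu}\up(M)\geq \tilde{\nu}\up(M)$, with equality if $\mu (M)>0$. Suppose that $\tilde{\mu}$ and $\tilde{\nu}$ agree on all strict supersets of $M$. Then $\tilde{\mu}(M)\geq \tilde{\nu}(M)>0$, and therefore $\tilde{\mu}(M)=\tilde{\nu}(M)$. By downward induction, $\tilde{\mu}=\tilde{\nu}$, hence $\mu =\nu $. Every action $M\neq N^{\ast }$ yields the material utility $-c(M)$, which gives the formula for $L$. $\square $

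\proofof{Claim \ref{claim}}
Draw $r\in [0,1]$ with density $\gamma r^{\gamma -1}$, and include each task independently with probability $r$. The resulting distribution $\nu $ over sets of tasks has full support, and
\[
\nu \up(N)=E\big[r^{|N|}\big]=\frac{\gamma }{\gamma +|N|}\qquad \qquad \frac{\nu (N^{\ast })}{\nu \up(N)}=\frac{\gamma +|N|}{\gamma +d}=1-c+\frac{c|N|}{d}
\]
Thus, the example is the cargo-cult economy of $\nu $ with every cost lowered by $1-c$. This shift does not affect choices, $G$ or $L$. By Lemma \ref{lem cult}, $\mu =\nu $ and $G=0$. The success rate is $\gamma /(\gamma +d)=1-c=W^{\ast }$. Hence, the loss equals the average cost, which is $c\gamma /(1+\gamma )$. $\blacksquare $

\proofof{Theorem \ref{thm steady}}
The three parts are proved in turn.

\step{1}{The upper bound}
Let $\mu _{N}$ be the part of $\mu $ that is generated by consumers who hold $N$. Since $v_{\theta }$, $f$ and $f_{N}$ lie in $[0,1]$,
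\begin{equation}
v_{\theta }\cdot (f_{N}-f)\leq (1-f)f_{N}  \label{pointwise}
\end{equation}
Holders of $N^{\ast }$ contribute zero to (\ref{illusion}). Hence, $G+L\leq D$. By (\ref{kappa psi}), Lemma \ref{lem main} applies with $\Psi (z)=\kappa (\cN)(1+z)$, and it gives $D\leq \kappa (\cN)$. The bound on $L$ follows from Remark \ref{remark}. $\square $

\step{2}{Competition}
Let $\nu $ attain the maximum in (\ref{kappa}). The maximum is positive, so $0<\nu (N^{\ast })<1$. Part $(ii)$ follows from Lemma \ref{lem cult}. $\square $

\step{3}{Monopoly}
Modify the cargo-cult economy of the same $\nu $ as follows. There is one type for each action $M$, and its mass is $\nu (M)$. Type $M\neq N^{\ast }$ pays $c(M)-\eta $ for action $M$, where $0<\eta <\min \{\varepsilon ,\min_{M}c(M)\}$. All other costs are unchanged. Every type's benchmark utility is still zero.

Consider a steady state of any menu. If $\mu (N^{\ast })=0$, then $U<0$ by (\ref{best}). Otherwise, the action $N^{\ast }$ is optimal for some consumer, and it gives him at most zero. His costs are weakly below $c$. Therefore, $f_{N}(\one_{M})\leq c(M)$ for every narrative $N$ on the menu and every action $M$. It follows that type $N^{\ast }$ obtains at most zero. Type $M\neq N^{\ast }$ obtains at most $\eta $, with equality only if he takes the action $M$ and expects it to succeed at the rate $c(M)$. Hence,
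\[
U\leq \eta (1-\nu (N^{\ast }))
\]
This bound is attained when all outlets are offered and every type $M$ adopts the narrative $M$ and the action $M$, which is a steady state by (\ref{best}). Thus, a monopoly optimum exists.

In every optimum, then, each type $M\neq N^{\ast }$ takes the action $M$ and holds the belief $c(M)$. In particular, $\mu (M)\geq \nu (M)$ for all $M\neq N^{\ast }$. For any action $M\neq N^{\ast }$, (\ref{best}) gives
\[
\frac{\nu (N^{\ast })}{\nu \up(M)}=c(M)\leq \frac{\mu (N^{\ast })}{\mu (N^{\ast })+\nu \up(M)-\nu (N^{\ast })}
\]
Since $\nu \up(M)>\nu (N^{\ast })$, this implies $\mu (N^{\ast })\geq \nu (N^{\ast })$. Therefore, $\mu =\nu $ and $L=\kappa (\cN)-\eta (1-\nu (N^{\ast }))$. $\blacksquare $

\proofof{Proposition \ref{prop values}}
Denote $q=\nu (N^{\ast })$.\smallskip

\noindent $(i)$ List the narratives as $N^{\ast }=N_{0}\supset N_{1}\supset \dots \supset N_{k}$, and let $z_{i}=\nu \up(N_{i})$, so that $z_{0}=q$ and $z_{k}=1$. The objective in (\ref{kappa}) is $q\sum_{i=1}^{k}(1-z_{i-1}/z_{i})$. By the inequality of arithmetic and geometric means, it is at most $kq(1-q^{1/k})$, with equality when the $z_{i}$ form a geometric sequence. The maximum is at $q^{1/k}=k/(k+1)$.\smallskip

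\noindent $(ii)$ Here $\psi (b)=\sum_{N}b_{N}/(1+b_{N})$. By concavity, we can set all $b_{N}$ equal to a common value $z$. The ratio in (\ref{kappa psi}) becomes $k/(1+k+kz+1/z)$, which is maximal at $z=1/\sqrt{k}$. (At this point $q=1/(1+\sqrt{k})$. The variance of the outcome is $\sqrt{k}q^{2}$, and the mean squared error of each false narrative is $qz/(1+z)=q^{2}$. This gives the fit reported in the text.)\smallskip

\noindent $(iii)$ Let $\nu _{i}=\nu (\{i\})$. Substituting $\nu (\emptyset )=1-q-\nu _{1}-\nu _{2}$, the objective is
\[
q(1-q)+\sum_{i=1,2}\Big(\frac{q\nu _{i}}{q+\nu _{i}}-q\nu _{i}\Big)
\]
Let $r=\sqrt{q}$. Each summand is maximal at $\nu _{i}=r-r^{2}$. This is feasible, since it leaves $\nu (\emptyset )=(1-r)^{2}$. The objective is then $r^{2}(1-r)(3-r)$. Its maximum over $[0,1]$ is at $r=(3-\sqrt{3})/2$, and equals $(6\sqrt{3}-9)/4$.\smallskip

\noindent $(iv)$ For the lower bound, restrict $\nu $ to $N^{\ast }$ and $w$ incomparable false narratives, and apply $(ii)$. For the upper bound, use Dilworth's (1950) theorem: a finite partially ordered set of width $w$ can be partitioned into $w$ chains. Apply it to $\cF$. Along a chain $N_{1}\supset N_{2}\supset \dots $, let $z_{0}=1$ and $z_{i}=z_{i-1}+b_{N_{i}}$. The term of $N_{i}$ in $\psi (b)$ is at most $(z_{i}-z_{i-1})/z_{i}\leq \ln (z_{i}/z_{i-1})$. Summing within each chain, and using the concavity of the logarithm across chains,
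\begin{equation}
\psi (b)\leq w\ln \Big(1+\frac{|b|}{w}\Big)  \label{width}
\end{equation}
By (\ref{kappa psi}), $\kappa (\cN)\leq \bar{\kappa}_{w}$. Finally, $\ln (1+z)\leq z/\sqrt{1+z}$ implies
\[
\frac{w\ln (1+z)}{1+wz}\leq \frac{wz}{1+wz}\cdot \frac{1}{\sqrt{1+z}}
\]
Both factors are below one. If $z\leq w^{-1/2}$, the first is at most $(1+w^{-1/2})^{-1}$. Otherwise, the second is at most $(1+w^{-1/2})^{-1/2}$. $\blacksquare $

\proofof{Theorem \ref{thm fads}}
Step 1 proves part $(i)$. The remaining steps prove part $(ii)$.

\step{1}{The upper bound}
Fix $N\in \cF$ and an $N$-cell $C$. Let $S$ be the mass of successes in $C$ in the final record $R_{T+1}$. Let $\phi _{\tau }\in [0,1]$ be the mass of failures in $C$ by members of cohort $\tau $ who hold $N$, and let $B_{\tau }=\phi _{1}+\dots +\phi _{\tau -1}$. Define $h(0)=1$, and $h(b)=S/(S+b)$ for $b>0$. The belief that $N$ assigns to $C$ in period $\tau $ is at most $h(B_{\tau })$. By (\ref{pointwise}), the contribution of $N$ and $C$ to $\sum_{\tau }(G_{\tau }+L_{\tau })$ is at most
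\begin{align*}
\sum_{\tau =1}^{T}\phi _{\tau }h(B_{\tau }) &\leq \sum_{\tau =1}^{T}\phi _{\tau }h(B_{\tau +1})+\sum_{\tau =1}^{T}\big(h(B_{\tau })-h(B_{\tau +1})\big) \\
&\leq \int_{0}^{B_{T+1}}h(b)\,db+1\leq \bar{\kappa}_{k}\Big(\frac{S}{k}+B_{T+1}\Big)+1
\end{align*}
The last inequality follows from (\ref{kappabar}), because the integral equals $S\ln (1+B_{T+1}/S)$ when $S>0$ and vanishes when $S=0$. Now sum over all pairs $(N,C)$, whose number is at most $k|X|$. The terms $S/k$ add up to the total mass of successes in $R_{T+1}$. The terms $B_{T+1}$ add up to at most the total mass of failures. Since $R_{T+1}(X)=R_{1}(X)+T$ and $\bar{\kappa}_{k}\leq 1$, the bound follows. On a competitive path $G_{\tau }\geq 0$, because the truthful outlet is available. $\square $

\step{2}{The economy}
\textit{Parameters}. Let $z$ attain the maximum that defines $\bar{\kappa}_{k_{0}}$. The derivative of the maximand has the sign of $\frac{1+k_{0}z}{1+z}-k_{0}\ln (1+z)$, which is positive when $k_{0}z\leq 1$. Hence, $k_{0}z>1$. Fix $\eta \in (0,1)$ and a positive integer $n$, and define
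\[
\delta =\frac{z}{n}\qquad q=\frac{1-\eta }{1+k_{0}z}\qquad s=(1-\eta )q\qquad \beta =(1-\eta )\delta s\qquad c_{i}=\frac{1}{1+i\delta }
\]
for $i=1,\dots ,n$. Note that $q<\frac{1}{2}$ and $q<c_{n}$. Let $K=k_{0}n$. Choose an integer $H\geq 2$ and then $\rho >1$ such that
\begin{equation}
(1-\eta )\,\frac{H+1}{H-1}\,\rho ^{H^{K}}<1-\frac{\eta }{2}  \label{H rho}
\end{equation}
Finally, choose a multiple $m\geq 3$ of $H^{K}$, and define an acute angle $\alpha $ by $\tan \alpha =\frac{\rho +1}{\rho -1}\tan \frac{\pi }{m}$. Denote $\alpha ^{\pm }=\alpha \pm \pi /m$. Then $\alpha ^{-}>0$ and $\sin \alpha ^{+}/\sin \alpha ^{-}=\rho $. Take $m$ so large that $\alpha ^{+}<\pi /2$ and
\begin{equation}
\frac{k_{0}z}{\rho ^{m}-1}<\frac{\eta \delta }{4}  \label{m large}
\end{equation}
For $j\in \mathbb{Z}_{m}$, let $e_{j}=(e_{j1},e_{j2})$ be the unit vector with argument $2\pi j/m$, and let $\hat{e}_{j}$ be the unit vector with argument $2\pi j/m-\alpha $.\medskip

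\noindent \textit{Profiles}. There are $m+2$ labels: the \textit{industries} $j\in \mathbb{Z}_{m}$, and two further labels $\star _{1},\star _{2}$, which I call \textit{gauges}. The value of each cause is either a label or a blank. For a label $j$ and a non-empty $N\in \cN$, let $x(j,N)$ be the profile that equals $j$ on $N$ and is blank elsewhere. Let $f=1$ at the profiles $x(j,N^{\ast })$, and $f=0$ at all other profiles. Fix a non-empty $N_{0}\in \cF$.\medskip

\noindent \textit{Leaders}. They form a single type of mass $q$, whose actions are the industries. Action $j$ produces the following profiles, where $g=1,2$:
\[
\begin{array}{lcc}
\text{profile} & \text{probability} & \text{stake} \\ \hline
x(j,N^{\ast }) & 1-\eta & 0 \\
x(\star _{g},N^{\ast }) & \frac{\eta }{16}(5+e_{jg}) & 0 \\
x(\star _{g},N_{0}) & \frac{\eta }{16}(3-e_{jg}) & (1+\hat{e}_{jg})/(3-e_{jg})
\end{array}
\]
All stakes lie in $[0,1]$. The cost of action $j$ is $\frac{5}{8}\cdot \frac{\eta }{16}\sum_{g}(1+\hat{e}_{jg})$.\medskip

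\noindent \textit{Followers}. There is a \textit{class} of mass $\beta $ for each pair $(N,i)$, where $N\in \cF$ is non-empty and $i\in \{1,\dots ,n\}$. List these narratives in order of non-decreasing size. Number the classes $\ell =1,\dots ,K$ by narrative, and within a narrative by increasing $i$. Class $\ell $ is divided into $H^{\ell }$ types of equal mass, one for each residue modulo $H^{\ell }$. A follower in class $\ell =(N,i)$ can \textit{enter} any one industry $j$ that is congruent to his residue. Entry produces $x(j,N)$, with stake $1$ and cost $c_{i}$. He can also abstain, which produces the blank profile with zero stake and zero cost.

Leaders and followers have a total mass of $q+K\beta \leq q(1+k_{0}z)<1$. The remaining consumers can only abstain. $\square $

\step{3}{Beliefs and followers' choices}
Fix an initial record and a competitive path. Throughout, ``late'' means from some period onward, and the terms $o(1)$ and $O(1)$ refer to the passage of time along this path.

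For a label $j$ and a non-empty $N\in \cF$, let $S_{j}$ be the current recorded mass of $x(j,N^{\ast })$. This is the only successful profile in the $N$-cell of $x(j,N)$. Let $F_{j,N}$ be the remaining recorded mass in that cell. If $x(j,N)$ has positive mass in the record, then narratives evaluate it as follows. The narrative $N$ assigns it $S_{j}/(S_{j}+F_{j,N})$. A non-empty subset of $N$ assigns no more, since its cell is larger and contains the same successes. A narrative that is not a subset of $N$ assigns zero, since every profile in its cell has a blank. The denial narrative, if feasible, assigns the overall recorded success rate.

Only leaders succeed, so the upper limit of the overall success rate is at most $q$, which is below $c_{n}$. Moreover, since $X$ is finite, every profile that is generated in a late period is already in the record. Hence, in late periods,
\begin{equation}
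\text{a follower in class }(N,i)\text{ enters }j\text{ only if }F_{j,N}\leq i\delta S_{j}  \label{entry}
\end{equation}
Conversely, if $F_{j,N}<i\delta S_{j}$ for some industry $j$ that is open to him, then entering it under the narrative $N$ is strictly better than abstaining. He therefore enters some industry. $\square $

\step{4}{Leaders rotate through the industries}
Let $p_{\tau g}$ be the belief that $N_{0}$ assigns to $x(\star _{g},N_{0})$ in period $\tau $, and let $j_{\tau }$ be the leaders' action. In each period, the $N_{0}$-cell of this profile receives the mass $q\eta /2$, with the success rate $(5+e_{j_{\tau }g})/8\geq \frac{1}{2}>q$. By Step 3, in late periods $N_{0}$ is a best narrative for every action of the leaders. Under this narrative, action $j$ yields
\[
\frac{\eta }{16}\sum_{g}(1+\hat{e}_{jg})\Big(p_{\tau g}-\frac{5}{8}\Big)
\]
Define $Z_{\tau }\in \mathbb{R}^{2}$ by $Z_{\tau g}=8\tau (p_{\tau g}-\frac{5}{8})$. In late periods, then, $j_{\tau }$ maximizes $\hat{e}_{j}\cdot Z_{\tau }$.

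The mass of the cell in period $\tau $ is $(\tau +\lambda _{g})q\eta /2$ for some constant $\lambda _{g}$. Therefore, $8(\tau +\lambda _{g})(p_{\tau g}-\frac{5}{8})$ changes by exactly $e_{j_{\tau }g}$ between $\tau $ and $\tau +1$. Since $p_{\tau +1,g}-p_{\tau g}\rightarrow 0$,
\begin{equation}
Z_{\tau +1}=Z_{\tau }+e_{j_{\tau }}+o(1)  \label{spiral}
\end{equation}
If $Z_{\tau }=0$ in a late period, then $Z_{\tau +1}\neq 0$. If $Z_{\tau }\neq 0$, the angle between $Z_{\tau }$ and $\hat{e}_{j_{\tau }}$ is at most $\pi /m$. Hence, the counterclockwise angle from $Z_{\tau }$ to $e_{j_{\tau }}$ lies in $[\alpha ^{-},\alpha ^{+}]\subset (0,\pi /2)$. Thus, the late steps in (\ref{spiral}) are bounded, and their radial and counterclockwise components both exceed a positive constant. It follows that $|Z_{\tau }|$ is of exact order $\tau $, and that the argument of $Z_{\tau }$ increases in each late period by an amount of exact order $1/\tau $. Regarded as a real number, the argument tends to infinity in vanishing steps.

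For a large integer $r$, let \textit{epoch} $r$ be the set of periods in which the argument lies in $[2\pi r/m-\alpha ^{+},\,2\pi r/m-\alpha ^{-})$. The epochs are consecutive finite intervals of time, whose lengths $\Delta _{r}$ tend to infinity. Throughout epoch $r$, the leaders choose the industry $r\bmod m$, except that in its first period they may choose the preceding industry.

Let $Q_{r}$ be the value of $|Z_{\tau }|$ in the first period of epoch $r$. In that period, $Z_{\tau }$ is within a bounded distance of the ray with argument $2\pi r/m-\alpha ^{+}$. Sum (\ref{spiral}) over the epoch, and take the components parallel and perpendicular to $e_{r\bmod m}$:
\begin{align*}
Q_{r+1}\cos \alpha ^{-}-Q_{r}\cos \alpha ^{+} &=\Delta _{r}+o(\Delta _{r}) \\
Q_{r+1}\sin \alpha ^{-}-Q_{r}\sin \alpha ^{+} &=o(\Delta _{r})
\end{align*}
Solving these equations gives
\[
\frac{Q_{r}}{\Delta _{r}}\rightarrow \frac{\sin \alpha ^{-}}{\sin (2\pi /m)}\qquad \qquad \frac{Q_{r+1}}{\Delta _{r}}\rightarrow \frac{\sin \alpha ^{+}}{\sin (2\pi /m)}
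\]
Therefore, $\Delta _{r+1}/\Delta _{r}\rightarrow \rho $. $\square $

\step{5}{Every follower enters in every late period}
Fix a type in class $\ell =(N,i)$ and a late period $\tau $, which lies in some epoch $r^{\prime }$. Let $r$ be the largest integer strictly below $r^{\prime }$ that is congruent to the type's residue modulo $H^{\ell }$. Then $r^{\prime }\leq r+H^{\ell }$, and the industry $j=r\bmod m$ is open to this type. Denote $\Delta =\Delta _{r}$. Since epoch $r$ is over, the record in period $\tau $ satisfies
\begin{equation}
S_{j}\geq s(\Delta -1)  \label{successes}
\end{equation}
Divide $F_{j,N}$, as of period $\tau $, into three parts.\medskip

\noindent \textit{Failures recorded before epoch }$r$. Apart from a bounded initial mass, the successes in industry $j$ before epoch $r$ come from epochs $r-m,r-2m,\dots $, and from at most one period after each of these. Since $\Delta _{r+1}/\Delta _{r}\rightarrow \rho >1$, their mass is
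\[
S^{\circ }\leq s\Delta \Big(\frac{1}{\rho ^{m}-1}+o(1)\Big)
\]
For each non-empty $M\in \cF$, apply (\ref{entry}) in the last late period before epoch $r$ in which $x(j,M)$ was generated, if there is one. This shows that the mass of $x(j,M)$ at the start of epoch $r$ is at most $zS^{\circ }+O(1)$. Any other failure in the cell comes from the initial record. Thus, the first part is at most $k_{0}zS^{\circ }+O(1)$. By (\ref{m large}), it is at most $\frac{\eta }{4}\delta s\Delta $ for late $\tau $.\medskip

\noindent \textit{Subsequent failures by classes }$(N,i^{\prime })$\textit{ with }$i^{\prime }<i$. Apply (\ref{entry}) in the last period before $\tau $ in which any of these failures occurred. Since $S_{j}$ never decreases and a cohort has unit mass, this part is at most $(i-1)\delta S_{j}+1$.\medskip

\noindent \textit{All other subsequent failures}. A class $(M,i^{\prime })$ contributes to $F_{j,N}$ only if $M\supseteq N$. By the numbering of the classes, the remaining failures therefore come from classes $\ell ^{\prime }\geq \ell $. Exactly one type in each class can enter $j$. Hence, these failures accrue at a rate of at most
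\[
\sum_{\ell ^{\prime }\geq \ell }\beta H^{-\ell ^{\prime }}\leq \beta H^{-\ell }\frac{H}{H-1}
\]
per period. The number of periods is at most
\[
\Delta _{r}+\dots +\Delta _{r+H^{\ell }}\leq (H^{\ell }+1)\,\rho ^{H^{K}}\Delta \,(1+o(1))
\]
Recall that $\beta =(1-\eta )\delta s$, and note that $(H^{\ell }+1)H^{-\ell }\leq (H+1)/H$. By (\ref{H rho}), the product of the two bounds is at most $(1-\frac{\eta }{2})\delta s\Delta $ for late $\tau $.\medskip

Adding the three parts and using (\ref{successes}), we obtain for late $\tau $
\[
F_{j,N}\leq (i-1)\delta S_{j}+1+\Big(1-\frac{\eta }{4}\Big)\delta s\Delta <i\delta S_{j}
\]
By Step 3, the type enters some industry. There are finitely many types, so from some period onward they all enter. $\square $

\step{6}{The loss}
A follower's benchmark utility is zero. When a member of class $(N,i)$ enters, he pays $c_{i}$ and fails. No other consumer earns more than his benchmark. Hence, in every late period,
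\[
L_{\tau }\geq k_{0}\beta \sum_{i=1}^{n}c_{i}=(1-\eta )^{3}\,\frac{k_{0}}{1+k_{0}z}\sum_{i=1}^{n}\frac{\delta }{1+i\delta }
\]
The last sum converges to $\ln (1+z)$ as $n\rightarrow \infty $. The right-hand side therefore exceeds $\bar{\kappa}_{k_{0}}-\varepsilon $ when $\eta $ is small and $n$ is large. $\blacksquare $

\proofof{Proposition \ref{prop data}}
Denote $\bar{f}=\max_{N}f_{N}$, and note that $\bar{f}\geq f$. Necessity follows from Remark \ref{remark} and (\ref{illusion}).

For sufficiency, fix $\lambda ,\gamma \in [0,1]$. Let the types be the profiles, distributed according to $\mu $. Type $x$ generates the profile $x$ whatever he does. He can abstain, with zero stake and zero cost. He can also bet, with the stake $\lambda $ and the cost $\lambda [f(x)+\gamma (\bar{f}(x)-f(x))]$. His benchmark utility is zero. Betting under the most hopeful narrative yields the anticipatory utility $\lambda (1-\gamma )(\bar{f}(x)-f(x))\geq 0$, so it is a competitive equilibrium for everyone to do so. This is also a monopoly optimum, because the data do not depend on the menu. We obtain $G=\lambda (1-\gamma )\Gamma $ and $L=\lambda \gamma \Gamma $. These pairs cover the stated set. $\blacksquare $

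\proofof{Corollary \ref{cor}}
Suppose first that the $\sigma $-fields are finite. The proof of Lemma \ref{lem main} uses only one property of cells, namely that a larger narrative induces a finer partition. It therefore applies to the atoms of the $\sigma $-fields $\mathcal{G}_{i}$, with $f=V_{\ast }$. Let $\mu _{i}$ be the restriction of the probability measure to the event that $i$ attains the maximum, with ties broken in a fixed order. By (\ref{pointwise}) and (\ref{kappa psi}), $E\max_{i}V_{i}-EV_{\ast }\leq D\leq \kappa (P)$.

In general, round each $V_{i}$ down to a multiple of $\varepsilon $, and let $\mathcal{G}_{i}^{\prime }\subseteq \mathcal{G}_{i}$ be generated by the rounded variables with indices $j\leq i$. These $\sigma $-fields are finite and increasing in $i$. Moreover, $E[V_{\ast }\mid \mathcal{G}_{i}^{\prime }]=E[V_{i}\mid \mathcal{G}_{i}^{\prime }]$ is within $\varepsilon $ of $V_{i}$. Apply the finite case and let $\varepsilon \rightarrow 0$.

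To attain the bound, represent each $i\in P$ by the narrative $\{j\in P:j\leq i\}$. Take the cargo-cult economy of a maximizing $\nu $, and apply (\ref{best}) with $\mu =\nu $. $\blacksquare $

\proofof{Proposition \ref{prop echo}}
Let $C$ be an $N$-cell with $\mu _{N}(C)>0$. The belief on $C$ is now $p=E_{\mu _{N}}[f\mid C]$. By (\ref{pointwise}), the contribution of $N$ and $C$ to (\ref{illusion}) is at most $\mu _{N}(C)(1-p)p\leq \frac{1}{4}\mu _{N}(C)$. Summing gives $G+L\leq \frac{1}{4}$. If the stake is a constant $v$, the contribution is $v\sum_{x\in C}\mu _{N}(x)(p-f(x))=0$. Then $G+L=0$, and Remark \ref{remark} implies $L=0$. $\blacksquare $

\proofof{Proposition \ref{prop general}}
Let $p^{y}(x)$ be the probability of the outcome $y$ at the profile $x$. Let $p_{N}^{y}(x)$ be its average over the $N$-cell of $x$, and let $P_{y}=E_{\mu }p^{y}$.

\step{1}{The upper bound}
A consumer who holds $N$ overstates his expected utility at $x$ by at most the total variation distance between the perceived and true outcome distributions. This distance is
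\[
1-\sum_{y}\min \{p^{y},p_{N}^{y}\}\leq \sum_{y}p^{y}(1-p_{N}^{y})
\]
For each $y$, apply Lemma \ref{lem main} with $f=1-p^{y}$ and with $\Psi $ given by (\ref{width}). Then,
\[
G+L\leq \sum_{y}w(1-P_{y})\ln \Big(1+\frac{P_{y}}{w(1-P_{y})}\Big)
\]
The function $(a,b)\mapsto a\ln (1+b/a)$, taken to be zero at $a=0$, is concave and homogeneous of degree one, hence superadditive. Since $\sum_{y}w(1-P_{y})=J$ and $\sum_{y}P_{y}=1$, the sum is at most $J\ln (1+1/J)$. Finally, $\ln (1+z)\leq z-z^{2}/4$ for $z\in [0,1]$. $\square $

\step{2}{The lower bound}
Let $N_{1},\dots ,N_{w}$ be incomparable false narratives. Let $Y_{0},Y_{1}\subseteq Y$ be disjoint sets of size $h=\lfloor |Y|/2\rfloor $. Draw $(\iota ,y)$ uniformly from $\{1,\dots ,w\}\times (Y_{0}\cup Y_{1})$, and define the bits
\[
\xi _{i}=\one[y\in Y_{1}]+\one[\iota =i]\pmod 2\qquad i=1,\dots ,w
\]
Construct the causes by the standard device of additive secret sharing. Split $\xi _{i}$ into $|N_{i}|$ bits, drawn uniformly subject to having the sum $\xi _{i}$ modulo $2$, and assign one to each cause in $N_{i}$. Likewise, regard $y$ as an integer modulo $|Y|$ and split it into $d$ shares, one for each cause. The splits are independent given $(\iota ,y)$. The value of a cause is the list of its shares.

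The full profile $x$ determines $y$. A proper subset of the shares in a split carries no information about $(\iota ,y)$. Since $N_{i}$ contains neither $N^{\ast }$ nor any other $N_{i^{\prime }}$, the only information about $(\iota ,y)$ in $x_{N_{i}}$ is $\xi _{i}$. Given $\xi _{i}$, the pair $(\iota ,y)$ is uniform over $wh$ points. When $\iota =i$, exactly one of these points has the realized outcome. Thus, at every profile in the support, some narrative assigns probability at most $1/(wh)$ to the outcome that is certain to occur. (If $N_{1}=\emptyset $, then $w=1$. Omit $\xi _{1}$ in this case, and the probability is $1/(2h)$.)

As in the proof of Proposition \ref{prop data}, let each type be a profile that does not depend on his action. He can abstain, or pay $1-1/(wh)$ for a bet that returns $1$ unless the outcome determined by his profile occurs. It is a competitive equilibrium for everyone to bet under his most hopeful narrative. This is also a monopoly optimum, because the data are exogenous. Every bet is lost, so $L=1-1/(wh)\geq 1-2/J$. $\blacksquare $

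\end{document}
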